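# Kinetic Balance for Point Nuclei

Claude

*Autonomous unpublished manuscript*

### (Spectral Pollution and Variational Bounds in Uncontracted Gaussian Bases)

**Abstract.** Relativistic Quantum Chemistry discretizes the Dirac operator in kinetically balanced Gaussian bases. Lewin and Séré showed that, for a point nucleus, kinetic balance alone does not prevent spectral pollution. Their example relies on a contracted basis function. We treat uncontracted bases.

For an atom of any subcritical charge ($Z\le137$) we prove that there is no pollution, whatever the exponents and angular momenta. For the Coulomb potential, the computed ground state energy is an upper bound to the exact one in every such basis.

For molecules, all levels converge to the right limits if the sets of exponents are completed before the angular momentum is increased. Without this restriction, any value in the gap can be made spurious. The main tool is a sharp Hardy–Dirac inequality which is inherited by every uncontracted Gaussian basis on one center.

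## Introduction

The Dirac operator is not bounded below, and its Galerkin approximations can have eigenvalues converging to points outside its spectrum. This is called *spectral pollution*. The standard remedy is (restricted) *kinetic balance* [Ku, SH]: one chooses a space $X$ for the upper spinor and takes $\sigma\cdot p\,X$ for the lower one. Most programs span $X$ by Gaussians centered at the nuclei.

Lewin and Séré [LS1] proved that kinetic balance protects the upper part of the gap for bounded potentials. They also proved that it allows pollution in the whole gap for a point nucleus, however small its charge. The polluting basis can be built from Gaussians [LS2]. It then contains a *contraction*, that is, a fixed combination of two Gaussians of very different widths. This leaves open the case of *uncontracted* bases, where each Gaussian is a basis function on its own. These bases are a common choice in four-component calculations.

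An older question is whether the computed energies are upper bounds, as in the Rayleigh–Ritz method. The min-max principle [Ta, DES1] gives such bounds when the lower spinor is not discretized. They are also known for special bases containing the exact Coulomb singularity [DG, Go]. For kinetic balance the argument of [SH] gives them only up to small relativistic corrections, and failures have been observed for excited states [DF]. To our knowledge, neither question had been answered for uncontracted Gaussians and point nuclei.

Let us summarize our results. In Section 2 we give a criterion of no pollution for kinetically balanced spaces. In Section 3 we verify it for atoms. Every complete sequence of uncontracted Gaussian bases yields the exact eigenvalues, with their multiplicities, and nothing else (Theorem 3.2). This holds in the full subcritical range $\nu=Z\alpha<1$. For the potential $-\nu/|x|$ we prove more: *no uncontracted Gaussian basis, of any size, has an eigenvalue in* $(-1,\sqrt{1-\nu^2})$ (Theorem 3.3). In Section 4 we show that for molecules the answer depends on the order in which the basis is completed.

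| System | Basis for the upper spinor | Spurious spectrum |
|---|---|---|
| atom | contractions allowed [LS1, LS2] | whole gap |
| atom | uncontracted (Theorem 3.2) | none |
| molecule | uncontracted, exponents completed first (Theorem 4.1) | none |
| molecule | uncontracted, no restriction (Theorem 4.4) | any prescribed value |

*Table 1. Pollution with kinetic balance, for point nuclei and $V\le0$.*

The positive results rest on one observation. The operator which multiplies each Gaussian by the square root of its exponent preserves every uncontracted space, although it does not preserve a contraction. It is also homogeneous under dilations, so it can be studied exactly by Mellin transform. Choosing test functions through an operator which preserves the Galerkin space is the idea of $T$-coercivity [BCZ]. The Mellin analysis of Coulomb–Dirac forms is classical, see e.g. [MM].

We work with a fixed one-body potential and give no rate of convergence. The upper bound concerns the ground state only.

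## 1. Kinetically balanced Gaussian bases

We take $m=c=1$, $p=-i\nabla$, and
$$H=\begin{pmatrix}1+V&\sigma\cdot p\\ \sigma\cdot p&-1+V\end{pmatrix},\qquad V=-W+U,\qquad W(x)=\sum_{m=1}^M\frac{\nu_m}{|x-R_m|}.$$
The $R_m$ are distinct and $0<\nu_m<1$. The real function $U$ is bounded and tends to $0$ at infinity. We assume that
$$d:=-1+\sup V<1 .$$
We study the interval $(d,1)$, which is the whole gap when $V\le0$. The operator $H$ is the distinguished self-adjoint extension, whose domain lies in $H^{1/2}$ [ELS, Thm 1].

**Notation.** Functions on $\mathbb R^3$ take values in $\mathbb C^2$ unless otherwise stated, and $H^\infty=\cap_sH^s$. We put
$$\mathcal C_m(f)=\int\frac{|f|^2}{|x-R_m|},\qquad \mathcal B_m(u)=\mathcal C_m(\sigma\cdot p\,u),\qquad \mathcal W=\sum_m\nu_m\,\mathcal C_m .$$
We will often use Kato's inequality $\mathcal C_m(f)\le\frac\pi2\|f\|^2_{\dot H^{1/2}}$.

For $\kappa\in\mathbb Z\setminus\{0\}$, let $\mathcal H_\kappa$ be the space of homogeneous harmonic polynomials $Y$ with $-(1+\sigma\cdot(x\times p))Y=\kappa Y$. Their degree, the angular momentum, is $\ell=\kappa$ if $\kappa>0$ and $\ell=-\kappa-1$ if $\kappa<0$. Their products with radial functions span the *channel* $\kappa$. With $r=|x|$ and $\omega=x/r$,
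$$\sigma\cdot\nabla\Big(\frac{f(r)}rY(\omega)\Big)=\frac{f'+\kappa f/r}{r}\,(\sigma\cdot\omega)Y(\omega),\tag{1.1}$$
which lies in the channel $-\kappa$.

**Definition 1.1 (Gaussian spaces).** A *Gaussian space* is a finite-dimensional space
$$X=\operatorname{span}\big\{Y(x-R_m)\,e^{-a|x-R_m|^2}\ :\ 1\le m\le M,\ \kappa\ne0,\ Y\in\mathcal H_\kappa,\ a\in A_{m,\kappa}\big\},$$
where the sets $A_{m,\kappa}\subset(0,\infty)$ are arbitrary. It is *scalar* if $A_{m,\kappa}$ depends only on $m$ and $\ell$.

**Definition 1.2 (Completeness).** For subspaces of $H^\infty$, we write $X_n\to X$ if $X_n\subset X$ and every element of $X\oplus\sigma\cdot pX$ is a limit in $H^1$ of elements of $X_n\oplus\sigma\cdot pX_n$. The sequence is *complete* if $X_n\to H^\infty$.

Gaussians whose exponents accumulate in $(0,\infty)$ span a dense subspace of their channel, in every $H^s$. This follows from analyticity in $a$ and the injectivity of the Laplace transform.

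For $\lambda>d$, the weight $w_\lambda=1+\lambda-V$ is comparable to $1+W$. For a subspace $X\subset H^\infty$ and $\varphi\in H^1$, let
$$t^X_\lambda(\varphi)=\sup_{u\in X}\Big\{2\Re\langle\nabla u,\nabla\varphi\rangle-\int w_\lambda|\sigma\cdot p\,u|^2\Big\},\qquad q^X_\lambda(\varphi)=t^X_\lambda(\varphi)+\int(1-\lambda+V)|\varphi|^2 .$$
Let $n_\lambda(X)$ be the maximal dimension of a subspace of $X$ on which $q_\lambda^X$ is negative definite. We define the *levels*
$$\lambda_k(X)=\inf\big(\{\lambda\in(d,1):n_\lambda(X)\ge k\}\cup\{1\}\big).$$

If $\dim X=N$, then $q^X_\lambda$ is the Schur complement of the Galerkin matrix of $H-\lambda$ on $X\oplus\sigma\cdot pX$. The Galerkin matrix of $H$ therefore has exactly $N+n_\lambda(X)$ eigenvalues below $\lambda$. Its first $N$ eigenvalues are at most $d$, and $\lambda_k(X)$ is its $(N+k)$-th eigenvalue, truncated to $[d,1]$.

The numbers $\lambda_k:=\lambda_k(H^\infty)$ are Talman's min-max levels. They tend to $1$, and those in $(d,1)$ are the eigenvalues of $H$ in this interval, with multiplicity. See [ELS, Thm 4] for $U=0$, and [DES2] or Remark 4.3 in general. Hence the convergence $\lambda_k(X_n)\to\lambda_k$ for all $k$ excludes both spurious eigenvalues and wrong multiplicities in $(d,1)$.

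## 2. A criterion of no pollution

### 2.1. Stable spaces

**Definition 2.1.** A space $X\subset H^\infty$ is *$(\varepsilon,C)$-stable* if for every $u\in X$ there is $v\in X$ such that
$$\mathcal W(\sigma\cdot p\,u)+\mathcal W(v)+\varepsilon\|v\|_{H^{1/2}}^2\le2\Re\langle\nabla v,\nabla u\rangle+C\|u\|_{H^1}^2 .\tag{2.1}$$

We will use the following elementary duality.

**Lemma 2.2.** *Let $E$ be a bounded nonnegative quadratic form on a Hilbert space, let $E^*(u)=\sup_v\{2\Re(v,u)-E(v)\}$, and let $b>0$. Every vector $\varphi$ can be written $\varphi=g+h$ with*
$$\sup_u\big\{2\Re(u,\varphi)-b\|u\|^2-E^*(u)\big\}\ge\|g\|^2/b+E(h).$$

*Proof.* Let $h$ minimize $\|\varphi-h\|^2/b+E(h)$, and take $u=g/b$. Then $(v,u)=E(v,h)$ for all $v$. Hence $E^*(u)=E(h)=(u,h)$, and this $u$ gives the stated value. ∎

**Proposition 2.3 (Gårding inequality).** *Let $X$ be $(\varepsilon,C)$-stable. Assume that $X$ is finite-dimensional, or that its elements have Fourier support in a fixed ball. For every $\lambda\in(d,1)$ there are $c,C_1>0$ and a ball $B$, depending only on $\varepsilon,C,\lambda,V$, such that*
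$$q^X_\lambda(\varphi)\ge c\|\varphi\|_{H^{1/2}}^2-C_1\int_B|\varphi|^2\qquad\text{for all }\varphi\in X.\tag{2.2}$$

*Proof.* We work in the $H^1$-closure $\overline X$ of $X$, on which all Sobolev norms are equivalent. Take $E(v)=\mathcal W(v)+\frac\varepsilon2\|v\|^2_{H^{1/2}}$. By (2.1),
$$\mathcal W(\sigma\cdot p\,u)\le E^*(u)+(C+2/\varepsilon)\|u\|_{H^1}^2,$$
and this extends to $u\in\overline X$ by continuity. We also have $w_\lambda\le W+2+\|U\|_\infty$ and $2|\langle u,\varphi\rangle|\le(1-\lambda)\|\varphi\|^2+\|u\|^2/(1-\lambda)$. Hence, for some $b=b(\varepsilon,C,\lambda,V)$,
$$t^X_\lambda(\varphi)+(1-\lambda)\|\varphi\|^2\ge\sup_{u\in\overline X}\big\{2\Re\langle u,\varphi\rangle_{H^1}-b\|u\|_{H^1}^2-E^*(u)\big\}.$$
Lemma 2.2 gives $\varphi=g+h$ with
$$q_\lambda^X(\varphi)\ge N(g,h)+\mathcal W(h)-\mathcal W(\varphi)+\langle\varphi,U\varphi\rangle,\qquad N(g,h):=\frac{\|g\|_{H^1}^2}b+\frac\varepsilon2\|h\|_{H^{1/2}}^2 .$$

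The right side no longer involves $X$. We claim that for some $n$ it is at least $\frac12N(g,h)-n\int_{|x|<n}|\varphi|^2$, for all $g\in H^1$, $h\in H^{1/2}$ and $\varphi=g+h$. This clearly implies (2.2).

If the claim fails, there are $\varphi_n=g_n+h_n$ with $N(g_n,h_n)=1$, $\varphi_n\to0$ in $L^2_{\rm loc}$, and
$$\mathcal W(h_n)-\mathcal W(\varphi_n)+\langle\varphi_n,U\varphi_n\rangle\le-1/2 .$$
Then $\varphi_n\rightharpoonup0$ in $H^{1/2}$ and $\langle\varphi_n,U\varphi_n\rangle\to0$. The embedding $H^1\subset L^2(W\,dx)$ is compact, so $\mathcal W(\varphi_n,g_n)\to0$. Therefore $\mathcal W(h_n)=\mathcal W(\varphi_n)+\mathcal W(g_n)+o(1)$, which is a contradiction. ∎

### 2.2. Convergence of the levels

**Theorem 2.4.** *Let $X\subset H^\infty$ be invariant under $e^{s\Delta}$ for $s>0$, and let $X_n\to X$. Assume that, for each $\lambda\in(d,1)$, (2.2) holds on $X_n$ with constants independent of $n$. Then $\lambda_k(X_n)\to\lambda_k(X)$ for every $k$.*

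*Proof.* Fix $\lambda\in(d,1)$ and write $w=w_\lambda$. Let $\Pi$ and $\Pi_n$ be the orthogonal projectors of $L^2(w\,dx)$ onto the closures of $\sigma\cdot pX$ and $\sigma\cdot pX_n$. Then $\Pi_n\to\Pi$ strongly. Put
$$\Gamma f=(f,\Pi w^{-1}\sigma\cdot pf),\qquad Q(\varphi,\chi)=\int w|\chi|^2+\int(1-\lambda+V)|\varphi|^2,$$
and define $\Gamma_n$ similarly. The form $Q$ is continuous on $\mathcal E=H^{1/2}\times L^2(w\,dx)$. We have $q_\lambda^X=Q\circ\Gamma$ and $q_\lambda^{X_n}=Q\circ\Gamma_n$.

**Step 1.** If $f_n\to f$ in $H^1$, then $\Gamma_nf_n\to\Gamma f$ in $\mathcal E$. So $n_\lambda(X)\ge k$ implies $n_\lambda(X_n)\ge k$ for large $n$. Hence $\limsup\lambda_k(X_n)\le\lambda_k(X)$.

**Step 2.** Conversely, suppose that $n_\lambda(X_n)\ge k$ along a subsequence. Choose $H^{1/2}$-orthonormal $\varphi_n^1,\dots,\varphi_n^k\in X_n$ on whose span $q^{X_n}_\lambda$ is negative. The vectors $\Gamma_n\varphi_n^j$ are bounded in $\mathcal E$, so we may assume that they converge weakly to some $\Phi^j$.

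Fix a unit vector $(a_j)\in\mathbb C^k$. Put $\varphi_n=\sum a_j\varphi_n^j$ and $\Phi=(\varphi,\chi)=\sum a_j\Phi^j$. By (2.2) and Rellich's theorem, $\varphi\ne0$. Passing to the limit in the definition of $\Pi_n$, we find $\Pi\chi=\chi$ and
$$\langle\chi',w\chi\rangle=\langle\sigma\cdot p\,\chi',\varphi\rangle\qquad\text{for all }\chi'\in\sigma\cdot pX.\tag{2.3}$$

**Step 3.** We show that $\Phi\in\overline{\Gamma X}$. The function $e^{s\Delta}\varphi$ lies in the $H^1$-closure of $X$. Using (2.3) with $e^{s\Delta}\chi'$ in place of $\chi'$ gives
$$\Gamma e^{s\Delta}\varphi=\big(e^{s\Delta}\varphi,\ \Pi w^{-1}e^{s\Delta}(w\chi)\big).$$
Since $e^{s\Delta}W\le W$, Jensen's inequality shows that $e^{s\Delta}$ is a contraction on $L^2((1+W)dx)$. By duality it is uniformly bounded on $L^2(w^{-1}dx)$, where it therefore tends strongly to $1$ as $s\to0$. So $\Gamma e^{s\Delta}\varphi\to\Phi$.

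**Step 4.** Take $f\in X$ and $f_n\in X_n$ with $f_n\to f$ in $H^1$. Applying (2.2) to $\varphi_n-f_n$, we get
$$0\ge Q(\Gamma_n\varphi_n)\ge2\Re\,Q(\Gamma_n\varphi_n,\Gamma_nf_n)-Q(\Gamma_nf_n)-C_1\int_B|\varphi_n-f_n|^2 .$$
Let $n\to\infty$ and then $\Gamma f\to\Phi$. This gives $Q(\Phi)\le0$.

For $\lambda'>\lambda$ we have $q^X_{\lambda'}(f)\le Q(\Gamma f)-(\lambda'-\lambda)\|f\|^2$. Choosing $f^j\in X$ with $\Gamma f^j$ close to $\Phi^j$, we conclude that $n_{\lambda'}(X)\ge k$. Hence $\lambda_k(X)\le\liminf\lambda_k(X_n)$. ∎

## 3. Atoms

In this section $M=1$ and $R_1=0$, and we drop the index $m$.

### 3.1. A Hardy inequality in Gaussian bases

For $n\ge1$ let
$$\theta_{-n}=2\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)},\qquad\theta_n=(n+1)\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)} .$$
Both are asymptotic to $\sqrt{2n}$. We define an operator $\Lambda$ channel by channel. If $\widehat u(p)=Y(p)F(|p|^2)$ with $Y\in\mathcal H_\kappa$, then
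$$\widehat{\Lambda u}(p)=\frac{\theta_\kappa}{2\sqrt\pi}\,Y(p)\int_0^\infty F(|p|^2+t)\,\frac{dt}{\sqrt t}.\tag{3.1}$$
The Fourier transform of $Ye^{-ar^2}$ is a multiple of $Y(p)e^{-|p|^2/4a}$. Hence
$$\boxed{\Lambda\big(Ye^{-ar^2}\big)=\theta_\kappa\sqrt a\;Ye^{-ar^2}}$$
and $\Lambda$ maps every Gaussian space onto itself.

Substitute $t=(y-1)|p|^2$ in (3.1) and use Minkowski's inequality. For $\alpha\ge0$ this gives
$$\|\Lambda u\|_{\dot H^\alpha}\le\frac{\theta_\kappa}{2\sqrt\pi}\,B\Big(\frac12,\frac{2\ell+2\alpha+3}4\Big)\|u\|_{\dot H^{\alpha+1}}\le C\|u\|_{\dot H^{\alpha+1}},\tag{3.2}$$
where $B$ is Euler's function and $C$ does not depend on $\kappa$.

**Theorem 3.1 (Hardy–Dirac inequality).** *There is $c_0>0$ such that, for all $u\in H^2$,*
$$\mathcal B(u)+\mathcal C(\Lambda u)\le2\Re\langle\nabla\Lambda u,\nabla u\rangle,\tag{3.3}$$
$$c_0\|\Lambda u\|^2_{\dot H^{1/2}}\le2\Re\langle\nabla\Lambda u,\nabla u\rangle.\tag{3.4}$$
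*In the channel $\kappa$, the left side of (3.3) can be multiplied by $|\kappa|$.*

**Remark.** Taking $u=\Lambda^{-1}\varphi$, we find that in any Gaussian space $X$
$$\sup_{\chi\in\sigma\cdot pX}\Big\{2\Re\langle\chi,\sigma\cdot p\,\varphi\rangle-\int\frac{|\chi|^2}r\Big\}\ge\int\frac{|\varphi|^2}r\qquad\text{for all }\varphi\in X .$$
The supremum over all $\chi$ is $\int r|\sigma\cdot p\,\varphi|^2$, which gives the sharp Hardy inequality of [DES1] in its scale-invariant form. So the discretization loses nothing in the constant.

*Proof.* All terms are continuous in $H^2$, by (3.2). Different channels and orthogonal $Y$'s do not interact. We may therefore assume that $u=Y\sum c_ae^{-ar^2}$ is a finite sum, with $Y\in\mathcal H_\kappa$ normalized on the sphere. Let $n=|\kappa|$.

**Step 1: Mellin transform.** Write $u=f(r)Y(\omega)/r$, $\Lambda u=g(r)Y(\omega)/r$ and $\chi=f'+\kappa f/r$. Let $\tilde g(z)=\int_0^\infty g\,r^{z-1}dr$ and $S(z)=\frac12\sum c_aa^{-(\ell+z)/2}$. Then
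$$\tilde g=\theta_\kappa\,\Gamma\Big(\frac{\ell+1+z}2\Big)S,\qquad\tilde\chi=(\kappa+1-z)\,\Gamma\Big(\frac{\ell+z}2\Big)S.$$
Thus $\tilde\chi=\operatorname{sgn}(\kappa)\,\Theta\,\tilde g$, where
$$\Theta(z)=\frac{n+z}{\theta_\kappa}\,\frac{\Gamma(\frac{n+1+z}2)}{\Gamma(\frac{n+2+z}2)}\quad(\kappa<0),\qquad\Theta(z)=\frac{n+1-z}{\theta_\kappa}\,\frac{\Gamma(\frac{n+z}2)}{\Gamma(\frac{n+1+z}2)}\quad(\kappa>0).$$
The constants $\theta_\kappa$ were chosen so that $\Theta(0)=1$. The Mellin transform of $rg'+\kappa g$ is $(\kappa-z)\tilde g$. By (1.1) and Plancherel's formula,
$$2\Re\langle\nabla\Lambda u,\nabla u\rangle-n\,\mathcal B(u)-n\,\mathcal C(\Lambda u)=\int_{\mathbb R}\Big\{-2\operatorname{sgn}(\kappa)\,\tau\,\Im\Theta(i\tau)-n|\Theta(i\tau)-1|^2\Big\}|\tilde g(i\tau)|^2\frac{d\tau}{2\pi}.$$

**Step 2: the symbol is nonnegative.** Expanding the Beta integral gives $\Gamma(\zeta)/\Gamma(\zeta+\frac12)=\sum_{j\ge0}b_j/(\zeta+j)$ with $b_j>0$. Hence
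$$\Theta(z)=\Big(1+\frac zy\Big)\sum_j\frac{\pi_jt_j}{z+t_j},\qquad\pi_j>0,\quad\sum_j\pi_j=1 .$$
Here $y=n$ and $t_j=n+1+2j$ if $\kappa<0$, while $y=-n-1$ and $t_j=n+2j$ if $\kappa>0$. It follows that
$$\Theta(i\tau)-1=-\operatorname{sgn}(\kappa)\sum_j\rho_jz_j,\qquad\rho_j=\pi_j\Big|\frac1y-\frac1{t_j}\Big|,\qquad z_j=\frac{i\tau t_j}{i\tau+t_j}.$$
We have $\sum\rho_j\le2/n$ and $\tau\,\Im z_j=|z_j|^2$. By the Cauchy–Schwarz inequality,
$$n|\Theta(i\tau)-1|^2\le2\sum_j\rho_j|z_j|^2=-2\operatorname{sgn}(\kappa)\,\tau\,\Im\Theta(i\tau).$$
This proves (3.3), with the factor $n$.

**Step 3: proof of (3.4).** Write $\widehat u=YF(|p|^2)$ and $\widehat{\Lambda u}=YG(|p|^2)$. Then $F=(2/\theta_\kappa)\mathcal DG$, where
$$\mathcal DG(s)=\frac1{2\sqrt\pi}\int_0^\infty\big(G(s)-G(s+t)\big)\,t^{-3/2}dt$$
multiplies $e^{-bs}$ by $\sqrt b$. Pointwise, $2\Re(\overline G\,\mathcal DG)\ge\mathcal D|G|^2$. Since $|G|^2$ is a finite sum of exponentials,
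$$\Re\langle\nabla\Lambda u,\nabla u\rangle\ge\frac1{2\theta_\kappa}\int_0^\infty s^{\ell+3/2}\,\mathcal D|G|^2\,ds=\frac{\Gamma(\ell+5/2)}{\theta_\kappa\,\Gamma(\ell+2)}\,\|\Lambda u\|_{\dot H^{1/2}}^2 .$$
By Stirling's formula the last constant is bounded below uniformly in $\kappa$. ∎

### 3.2. Absence of pollution

**Theorem 3.2 (No pollution for atoms).** *Let $M=1$ and $0<\nu<1$. For every complete sequence $(X_n)$ of Gaussian spaces and every $k$,*
$$\lim_{n\to\infty}\lambda_k(X_n)=\lambda_k .$$
*In particular there is no spurious eigenvalue in $(d,1)$.*

*Proof.* Add $\nu$ times (3.3) and $1-\nu$ times (3.4), and use $\|\Lambda u\|\le C\|\nabla u\|$. This gives
$$\nu\,\mathcal B(u)+\nu\,\mathcal C(\Lambda u)+(1-\nu)c_0\|\Lambda u\|_{H^{1/2}}^2\le2\Re\langle\nabla\Lambda u,\nabla u\rangle+C\|u\|_{H^1}^2 .\tag{3.5}$$
Since $\Lambda X_n=X_n$, the spaces $X_n$ are stable with constants independent of $n$. Proposition 2.3 and Theorem 2.4 apply. ∎

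### 3.3. The ground state energy is bounded from below by the exact one

The next result needs no completeness, and it includes the critical charge.

**Theorem 3.3 (Variational bound).** *Let $V=-\nu/|x|$ with $0<\nu\le1$, and let $X$ be any Gaussian space, of dimension $N$. The Galerkin matrix of $H$ on $X\oplus\sigma\cdot pX$ has $N$ eigenvalues in $(-\infty,-1]$ and $N$ eigenvalues in $[\sqrt{1-\nu^2},\infty)$.*

**Remark.** The number $\sqrt{1-\nu^2}$ is the exact ground state energy, so the bound is optimal. By monotonicity, the lower bound on the last $N$ eigenvalues holds for every $V\ge-\nu/|x|$.

*Proof.* Put $\gamma=\sqrt{1-\nu^2}$, $b=1+\gamma$, $\delta=1-\gamma$ and $c=\nu/b$. Then $b\delta=\nu^2$ and $c\nu=\delta$. We must show that $q^X_\gamma\ge0$ on $X$, and we can argue in each channel separately.

**Step 1: the channels with $\ell\ge1$.** Apply Lemma 2.2 in the channel, with scalar product $\langle\nabla\cdot,\nabla\cdot\rangle$ and $E=\mathcal C/\nu$. By (3.3), $E^*\ge\nu\mathcal B$. So $\varphi=g+h$ with
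$$t_\gamma^X(\varphi)\ge\frac{\|\nabla g\|^2}b+\frac{\mathcal C(h)}\nu\ge\int\Big(\frac{9|g|^2}{4br^2}+\frac{|h|^2}{\nu r}\Big)\ge\int\frac{|\varphi|^2}{\frac49br^2+\nu r}.$$
We used Hardy's inequality for $\ell\ge1$. Since $\frac49b-\delta\le\frac89\gamma$,
$$\Big(\frac\nu r-\delta\Big)\Big(\frac49br^2+\nu r\Big)=\nu^2+\Big(\frac49b-\delta\Big)\nu r-\frac49\nu^2r^2\le\nu^2+\frac49\gamma^2\le1 .$$
Hence $q_\gamma^X(\varphi)\ge0$.

It remains to treat $\kappa=-1$, where it suffices to consider real scalar radial functions. We use the variable $s=r^2$, and a prime now denotes $d/ds$. The exact ground state is $\varphi_0=r^{-\delta}e^{-\nu r}$, and
$$\alpha:=-\frac{\varphi_0'}{\varphi_0}=\frac{\nu+\delta/r}{2r}=\frac{c\,(b+\nu/r)}{2r}.$$
We will replace the multiplier $\sqrt a$ by one adapted to $\varphi_0$.

**Step 2: the multiplier.** For $j\ge0$ we have
$$r^{-j}\varphi_0=\int_0^\infty e^{-as}\omega_j(a)\,da$$
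with $\omega_j$ positive and continuous. Indeed, $\omega_j$ is the convolution of the Laplace densities of $s^{-(\delta+j)/2}$ and $e^{-\nu\sqrt s}$. Differentiating in $s$ gives $2a\omega_j=\nu\omega_{j+1}+(\delta+j)\omega_{j+2}$. The ratios $\mu_j=\omega_{j+1}/\omega_j$ thus satisfy
$$\mu_j=\frac{2a}{\nu+(\delta+j)\mu_{j+1}}.$$
Fix $a$. The map $\mu_{j+1}\mapsto\mu_j$ contracts logarithmic distances on $(0,2a/\nu]$ by a factor at most $1-c_a/(j+1)$, with $c_a>0$. Moreover $c_a/(n+1)\le\mu_n\le2a/\nu$. So $\mu:=\mu_0$ is the pointwise limit, as $n\to\infty$, of the finite fractions obtained by replacing $\mu_n$ with $2a/\nu$.

Recall that complete Bernstein functions are those of the form $c_1+c_2a+\int_{(0,\infty)}\frac a{a+t}\,d\rho(t)$, with $c_1,c_2,\rho\ge0$. They form a convex cone which is stable under pointwise limits and under $f\mapsto a/f$ [SSV, Ch. 7]. Hence $\mu$ is of this form. (For such representations of ratios of parabolic cylinder functions, see [IK].)

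We have $c_1=0$ because $\mu\le2a/\nu$. Also $\mu\ge c_2a$ implies $\varphi_0/r\ge c_2\alpha\varphi_0$, and letting $r\to0$ gives $c_2=0$. So
$$\mu(a)=\int\frac a{a+t}\,d\rho(t).$$
For $t>0$ put
$$h_t(s)=\int_0^\infty e^{-tu}\varphi_0(s+u)\,du=\int_0^\infty\frac{e^{-as}\,\omega_0(a)}{a+t}\,da,\qquad\beta_t=-\frac{h_t'}{h_t}>0 .$$
Then $\varphi_0=(t+\beta_t)h_t$, and $\mu\omega_0=\omega_1$ means that $-\int h_t'\,d\rho=\varphi_0/r$. Therefore
$$\beta_t'=-(\alpha-\beta_t)(t+\beta_t),\qquad\int\frac{\beta_t}{t+\beta_t}\,d\rho(t)=\frac1r .\tag{3.6}$$

**Step 3: a monotonicity property.** We claim that
$$(\alpha-\beta_t)(t+\beta_t)\le\beta_t/s .\tag{3.7}$$
Let $A=s\alpha=(\nu r+\delta)/2$ and $B=s\beta_t$. By (3.6), the claim is that $B'\ge0$, and
$$sB'=B-(A-B)(ts+B).$$
At a zero of $B'$ we have $A>B$, hence $sB''=-A'(ts+B)-(A-B)t<0$. So if $B'$ is negative at one point, it stays negative afterwards. Then $B$ is bounded at infinity while $A\to\infty$, and the equation gives $B'\to-\infty$. This contradicts $B>0$.

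**Step 4: conclusion.** Let $F=\sum c_ae^{-as}$ belong to $X$, and let $G=\sum\mu(a)c_ae^{-as}$. The function $\eta=-crG$ is the radial derivative of an element of $X$. Hence
$$\frac{q_\gamma^X(F)}{4\pi}\ge\int_0^\infty\Big\{2\eta\,\partial_rF-\Big(b+\frac\nu r\Big)\eta^2+\Big(\delta-\frac\nu r\Big)F^2\Big\}r^2dr.\tag{3.8}$$
Put $y=F/\varphi_0$ and
$$k_t=\sum_a\frac{c_ae^{-as}}{a+t}-y\,h_t,\qquad K=\int t\,k_t\,d\rho(t).$$
Direct computation gives
$$\varphi_0y'=(t+\beta_t)(tk_t-k_t'),\qquad G=F/r-K .$$
The integral defining $K$ converges absolutely, with $\int|tk_t|\,d\rho\le|F|/r+\sum\mu(a)|c_a|e^{-as}$. Together with $\varphi_0y'=F'+\alpha F$, this justifies the use of Fubini's theorem below.

Insert $\eta=-cF+crK$ in (3.8). After one integration by parts the terms without $K$ cancel, because $2c/r-c^2(b+\nu/r)+\delta-\nu/r=0$. The right side of (3.8) becomes
$$c\int_0^\infty\big\{2r^3K\,\varphi_0y'-\alpha r^4K^2\big\}\,ds.\tag{3.9}$$
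For each $t$ we integrate by parts, and use (3.6) and (3.7):
$$\int2r^3k_t\,\varphi_0y'\,ds=\int r^3(t+\beta_t)\,k_t^2\Big\{2t+\frac3{2s}-(\alpha-\beta_t)\Big\}ds\ge\int r^3(t+\beta_t)\,k_t^2\,\frac{\alpha t}{\beta_t}\,ds .$$
There are no boundary terms, since $k_t$ is bounded and decays exponentially, and $\beta_t\le\alpha=O(1/s)$ at the origin.

Multiply by $t$ and integrate against $\rho$. By the Cauchy–Schwarz inequality and (3.6),
$$\int2r^3K\,\varphi_0y'\,ds\ge\int\alpha r^3\int(tk_t)^2\,\frac{t+\beta_t}{\beta_t}\,d\rho(t)\,ds\ge\int\alpha r^4K^2\,ds .$$
So (3.9) is nonnegative. ∎

## 4. Molecules

With several centers, no single operator acts like $\Lambda$ on all the Gaussians. Moreover, functions attached to different nuclei can be almost linearly dependent. We show that this is harmless when the angular momenta are bounded, and only then in general.

### 4.1. No pollution when the exponents are completed first

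Let $P_m^L$ be the projector onto angular momenta $\ell\le L$ about $R_m$. Put
$$X^L=\sum_{m=1}^MP_m^LH^\infty,\qquad X^\infty=H^\infty .$$

**Theorem 4.1 (Convergence for molecules).** *Let $M\ge1$ and $0<\nu_m<1$.*

*(i) If $X_n$ are Gaussian spaces with angular momenta at most $L$ and $X_n\to X^L$, then $\lambda_k(X_n)\to\lambda_k(X^L)$ for every $k$.*

*(ii) For every $k$, $\lambda_k(X^L)\to\lambda_k$ as $L\to\infty$.*

Thus the iterated limit gives the exact spectrum in $(d,1)$, whatever the exponents. There is no restriction on the total charge. The proof rests on the following lemma.

**Lemma 4.2 (Stability).** *(i) For each $L$, the Gaussian spaces with angular momenta at most $L$ are stable, with constants independent of the exponents.*

*(ii) There is $L_0$ such that the spaces $\mathbf 1_{|p|\le K}X^L$ are stable, with constants independent of $K>0$ and $L_0\le L\le\infty$.*

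*Proof.* **Step 1: gluing the atomic inequalities.** Fix $L<\infty$ and write $P_m=P_m^L$. If $f=P_{m'}f$, then on each sphere about $R_{m'}$ the function $|f|^2$ is at most $(L+1)^2$ times its average. By Newton's theorem,
$$\mathcal C_m(f)\le\frac{(L+1)^2}{|R_m-R_{m'}|}\,\|f\|^2\qquad(m\ne m').\tag{4.1}$$
Let $\Lambda_m$ be the operator $\Lambda$ centered at $R_m$. For $u\in H^2$ put $z_m=\Lambda_mP_mu$ and $z=\sum_m z_m$.

We add the inequalities (3.5) for the functions $P_mu$. By (4.1) and (3.2), for any $\eta>0$,
$$\mathcal C_m(z)\le(1+\eta)\,\mathcal C_m(z_m)+C_{L,\eta}\|\nabla u\|^2 .$$
For small $\eta$, Kato's inequality absorbs $\eta\,\mathcal C_m(z_m)$ into half of the $H^{1/2}$ term of (3.5). We obtain
$$\sum_m\nu_m\mathcal B_m(P_mu)+\mathcal W(z)+\varepsilon_0\|z\|_{H^{1/2}}^2\le2\Re\langle\nabla z,\nabla u\rangle+C_L\|u\|_{H^1}^2,\tag{4.2}$$
where $\varepsilon_0>0$ does not depend on $L$. We also record that
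$$\mathcal W(z+f)+\frac{\varepsilon_0}4\|z+f\|^2_{H^{1/2}}\le\mathcal W(z)+\varepsilon_0\|z\|^2_{H^{1/2}}+C_2\|f\|^2_{H^{1/2}},\tag{4.3}$$
with $C_2$ independent of $L$, and that
$$\mathcal B_m(u)=\mathcal B_m(P_mu)+\mathcal B_m\big((1-P_m)u\big).\tag{4.4}$$

**Step 2: proof of (i).** Let $u=\sum u_m$ belong to a Gaussian space $X$, where $u_m$ collects the Gaussians centered at $R_m$. By (4.2)–(4.4) it suffices to prove that
$$\mathcal B_m\big((1-P_m)u\big)\le C_L\|u\|_{H^1}^2\tag{4.5}$$
and to find $v_m\in X$ with $\|v_m-z_m\|_{H^1}\le C_L\|u\|_{H^1}$. The difficulty is that $u_m$ can be much larger than $u$. This happens only at low frequencies, as we now show.

In Fourier space, $P_m$ acts on each sphere $S_k=\{|p|=k\}$. It is the projector onto $e^{-ip\cdot R_m}$ times the spherical harmonics of degree at most $L$. For $m\ne m'$, the matrix elements of $P_mP_{m'}$ are integrals of $e^{ik\omega\cdot(R_m-R_{m'})}$ against fixed polynomials on the unit sphere. So $P_mP_{m'}$ has norm at most $C_L/k$ on $S_k$. Hence there is $K=K_L$ such that, for $k\ge K$,
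$$\sum_m\|\widehat u_m\|^2_{L^2(S_k)}\le2\|\widehat u\|^2_{L^2(S_k)} .$$
Let $Q=\mathbf 1_{|p|\ge K}$ and $e_m=P_mu-u_m=\sum_{m'\ne m}P_mu_{m'}$. We deduce that
$$\|Qu_m\|_{H^1}+\|Qe_m\|_{H^2}\le C_L\|u\|_{H^1}.\tag{4.6}$$

Since $(1-P_m)Qu_m=0$, (4.4) gives
$$\mathcal B_m\big((1-P_m)u\big)\le\mathcal B_m\Big((1-Q)u+\sum_{m'\ne m}Qu_{m'}\Big).$$
The first term in the argument is controlled by Kato's inequality. The others are controlled by (4.6) and by (4.1) with $L+1$ in place of $L$. This proves (4.5).

Next, define $\Lambda^K_m$ by restricting the integral in (3.1) to $t\ge K^2$. This operator has four properties.

- It multiplies each Gaussian centered at $R_m$ by a number, so $v_m:=\Lambda_m^Ku_m\in X$.
- It satisfies $\Lambda_m^K=\Lambda_m^KQ$.
- It is bounded from $H^2$ to $H^1$, as in (3.2).
- The difference $\Lambda_m-\Lambda_m^K$ is bounded on $P_mH^1$. Indeed, the shifts $F\mapsto F(\cdot+t)$ are contractions for the increasing weight $s^{\ell+1/2}(1+s)$, and $t^{-1/2}$ is integrable on $(0,K^2)$.

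Therefore, by (4.6),
$$v_m-z_m=-(\Lambda_m-\Lambda_m^K)P_mu-\Lambda_m^KQe_m$$
has the required bound.

**Step 3: proof of (ii).** Let $\eta=1/C_2$, and choose $L_0$ with $\sum_m\nu_m\le\eta\,(L_0+\frac12)$. We use Step 1 at the level $L_0$. For $u\in\mathbf 1_{|p|\le K}X^L$, take
$$v=z+\eta|p|u .$$
This belongs to the same space, because $L\ge L_0$ and $\Lambda_m$ preserves Fourier support in a ball centered at $0$.

On angular momenta $\ell\ge L_0$ we have $r^{-2}\le(L_0+\frac12)^{-2}p^2$. By operator monotonicity of the square root, $r^{-1}\le(L_0+\frac12)^{-1}|p|$ there. Hence
$$\sum_m\nu_m\mathcal B_m\big((1-P_m^{L_0})u\big)\le\eta\|u\|^2_{\dot H^{3/2}} .$$
The error in (4.3) is at most $\eta\|u\|^2_{\dot H^{3/2}}+\eta\|\nabla u\|^2$. The two $\dot H^{3/2}$ terms are compensated by the gain $2\Re\langle\nabla(v-z),\nabla u\rangle=2\eta\|u\|^2_{\dot H^{3/2}}$. This gives (2.1). ∎

*Proof of Theorem 4.1.* The space $X^L$ is invariant under $e^{s\Delta}$. So (i) follows from Lemma 4.2 (i), Proposition 2.3 and Theorem 2.4.

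For (ii), let $\varphi\in X^L$ with $L\ge L_0$. Put $X_K=\mathbf 1_{|p|\le K}X^L$ and $\varphi_K=\mathbf 1_{|p|\le K}\varphi$. Then $t_\lambda^{X^L}(\varphi)\ge t_\lambda^{X_K}(\varphi_K)$. We apply Proposition 2.3 on $X_K$ and let $K\to\infty$. This shows that (2.2) holds on $X^L$, uniformly in $L_0\le L\le\infty$. Since $X^L\to H^\infty$, Theorem 2.4 applies. ∎

**Remark 4.3.** The case $L=\infty$ also justifies the interpretation of the $\lambda_k$ for general $U$. Let
$$\mathcal V=\{\varphi\in L^2:(1+W)^{-1/2}\sigma\cdot p\,\varphi\in L^2\}.$$
By [ELS, Thms 2 and 3], $C_c^\infty$ is dense in $\mathcal V\subset H^{1/2}$, and $D(H)=\{\Psi\in\mathcal V\times L^2:H\Psi\in L^2\}$. For $X=H^\infty$ we have $t^X_\lambda(\varphi)=\int|\sigma\cdot p\,\varphi|^2/w_\lambda$. By (2.2), $q^X_\lambda$ is a compact perturbation of a coercive form on $\mathcal V$. It is continuous and strictly decreasing in $\lambda$. So its index is finite, and jumps at $\lambda$ by the dimension of its kernel. Finally, $\varphi\mapsto(\varphi,w_\lambda^{-1}\sigma\cdot p\,\varphi)$ maps this kernel bijectively onto $\ker(H-\lambda)$.

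### 4.2. Pollution without a restriction on the angular momenta

**Theorem 4.4 (Pollution for molecules).** *Let $M\ge2$ and $\lambda\in(d,1)$. There is an increasing complete sequence of scalar Gaussian spaces $X_n$ such that $\lambda$ is an eigenvalue of the Galerkin matrix on $X_n\oplus\sigma\cdot pX_n$ for every $n$.*

**Remark.** The proof uses Gaussians of high angular momentum on one nucleus to cancel the intermediate frequencies of a Gaussian on another. What remains behaves like the two-scale contraction of [LS1]. The resulting bases are extremely close to being linearly dependent.

*Proof.* It suffices to show that every scalar Gaussian space $X_0$ is contained in another one for which $\lambda$ is an eigenvalue. One then alternates this step with the addition of functions from a fixed complete family.

Take $R_1=0$ and $J=\dim X_0+1$. In this proof functions are scalar, and we write scalar Gaussian spaces as $X=\mathcal X\otimes\mathbb C^2$. Let $P$ be the spherical average about $0$, and let $\mathcal C=\mathcal C_1$. For a space $Z$ of radial functions and a radial $\varphi$, put
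$$\tau_Z(\varphi)=\sup_{u\in Z\setminus\{0\}}\frac{|\langle\nabla u,\nabla\varphi\rangle|^2}{\int(1+1/r)|\nabla u|^2}.$$
The weight $w_\lambda$ dominates a multiple of $1+1/r$, and the form $\int(1+1/r)|\sigma\cdot p\,u|^2$ is diagonal in the channels. So there is $A=A(\lambda,V)$ such that, for every unit spinor $\xi$,
$$q_\lambda^X(\varphi\xi)\le Q_{P\mathcal X}(\varphi),\qquad Q_Z(\varphi):=A\big(\tau_Z(\varphi)+\|\varphi\|^2\big)-\nu_1\,\mathcal C(\varphi).\tag{4.7}$$

**Step 1: an unstable profile.** Write $k=|p|$. For large $k_2$, let $k_1=e^{-2k_2^2/5}$ and $I=[k_1,k_2]$. Define
$$\widehat g=e^{-k^2},\qquad\widehat\psi=\widehat g\,\mathbf 1_{k\notin I} .$$
Let $\widehat y$ be a multiple of $\zeta(k-k_2)$, where $0\le\zeta\in C_c^\infty(0,1)$ is fixed. We normalize it by $\langle\nabla y,\nabla g\rangle=1$. Then
$$T:=\langle\nabla\psi,\nabla g\rangle\le e^{-2k_2^2+O(k_2)},\qquad D:=\int r|\nabla y|^2\le e^{2k_2^2+O(k_2)} .$$
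The Fourier kernel of $1/r$ is positive, so $\mathcal C(\psi)\ge c\,k_1^4=c\,e^{-8k_2^2/5}$. We can therefore fix $k_2$ such that
$$AJ\,T^2D<\nu_1\,\mathcal C(\psi).\tag{4.8}$$

**Step 2: a model space with $J$ negative directions.** For large $K$ and $1\le i\le J$, put
$$g_i=g(K^i\cdot),\qquad y_i=K^iy(K^i\cdot),\qquad I_*=\bigcup_iK^iI,\qquad\widehat\psi_i=K^i\,\widehat g_i\,\mathbf 1_{k\notin I_*}.$$
Let $\mathcal L$ be the space of radial $L^2$ functions with Fourier support in $I_*$. Put $E=P\mathcal X_0$ and
$$Z=E+\operatorname{span}(g_i)+\mathcal L .$$
Then $\psi_i\in Z$. Choose a basis $(e_a)$ of $E$, and radial functions $y^a$ with $\widehat{y^a}\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $\langle\nabla y^a,\nabla e_b\rangle=\delta_{ab}$.

For large $K$, the functions $y^a,y_i,\psi_i$ have Fourier transforms vanishing on $I_*$. As $K\to\infty$, scaling shows that:

- the matrix of pairings $\langle\nabla\cdot,\nabla\cdot\rangle$ between $(y^a,y_i)$ and $(e_b,g_j)$ tends to the identity;
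- $\langle\nabla\psi_i,\nabla g_j\rangle\to T\delta_{ij}$ and $\langle\nabla\psi_i,\nabla e_b\rangle\to0$;
- $\int r|\nabla y_i|^2=D$, $\|\psi_i\|\to0$, and $\mathcal C(\psi_i,\psi_j)\to\mathcal C(\psi)\delta_{ij}$.

Let $u=\sum c^ae_a+\sum c_ig_i+f$ with $f\in\mathcal L$, normalized by $\int|\nabla u|^2/r=1$. Pairing with $y^a$ and $y_i$ gives $c^a=O(1)$ and $|c_i|\le\sqrt D+o(1)$. Hence $|\langle\nabla u,\nabla\psi_i\rangle|\le T\sqrt D+o(1)$, and
$$\tau_Z\Big(\sum a_i\psi_i\Big)\le\big(JT^2D+o(1)\big)\sum|a_i|^2 .$$
By (4.8), $Q_Z$ is negative definite on $\operatorname{span}(\psi_i)$ for large $K$. We fix such a $K$, large enough that the exponents of the Gaussians $g_i$ exceed those of $X_0$.

**Step 3: approximating $\mathcal L$ by a shell on the second nucleus.** Consider the Gaussians centered at $R_2$ with angular momentum $\ell$ and exponent $1/(4b)$. Their image under $P$ is spanned, in Fourier space, by $j_\ell(k|R_2|)\,k^\ell e^{-bk^2}$, where $j_\ell$ is the spherical Bessel function. This is a multiple of
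$$m_\ell(k)\,k^{2\ell}e^{-bk^2},\qquad m_\ell(k)=\frac{\int_0^1\cos(k|R_2|t)(1-t^2)^\ell dt}{\int_0^1(1-t^2)^\ell dt}.$$
We have $|m_\ell|\le1$, and $m_\ell\to1$ locally uniformly as $\ell\to\infty$.

Use the variable $x=\log k^2$. Fix $\eta>0$ and a compact subset $S$ of the interior of $I_*$, written in this variable. Take $b_j=\ell e^{-x_j}$ for all points $x_j=j\eta/\sqrt\ell$ in $S$. Then $k^{2\ell}e^{-b_jk^2}$ is a multiple of $G_\ell(\sqrt\ell\,x-j\eta)$, where
$$G_\ell(t)=\exp\big(\ell(1+t/\sqrt\ell-e^{t/\sqrt\ell})\big)\le e^{2-|t|},\qquad G_\ell(t)\to e^{-t^2/2}.$$

The Gram sequence of the translates $G_\ell(\cdot-j\eta)$ converges in $\ell^1(\mathbb Z)$ to that of the Gaussian. The Fourier series of the latter is strictly positive, by Poisson's formula. So, for large $\ell$,
$$\int\Big|\sum_jc_jG_\ell(\sqrt\ell\,x-j\eta)\Big|^2dx\ge c_\eta\,\ell^{-1/2}\sum_j|c_j|^2 .$$
Outside $I_*$, each of these $O(\sqrt\ell)$ functions is exponentially small in $\ell$, even against a polynomial weight in $k$.

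Next, let $F$ be continuous and supported in $S$. As $\ell\to\infty$, the sum $\frac\eta{\sqrt{2\pi}}\sum_jF(x_j)G_\ell(\sqrt\ell\,x-j\eta)$ approximates $F$ uniformly. The limiting error tends to $0$ with $\eta$.

Now let $S$ exhaust the interior of $I_*$, let $\eta\to0$, and let $\ell\to\infty$ fast enough. We obtain shells on $R_2$ whose images $\mathcal N_n$ under $P$ have two properties:

(a) every element of $\mathcal L$ is a limit in $H^1$ of elements of $\mathcal N_n$;

(b) $\|\mathbf 1_{k\notin I_*}f\|_{H^2}\le o(1)\,\|\mathbf 1_{k\in I_*}f\|$, uniformly for $f\in\mathcal N_n$.

Let $Z_n=E+\operatorname{span}(g_i)+\mathcal N_n$. The finite-dimensional space $E+\operatorname{span}(g_i)$ consists of functions with analytic Fourier transforms. It therefore makes a positive angle with $\mathcal L$ in $\dot H^1$. By (b), each $u\in Z_n$ lies within $o(1)\|\nabla u\|$ of $Z$, in the $H^2$ norm. Hence
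$$\tau_{Z_n}(\varphi)^{1/2}\le\tau_Z(\varphi)^{1/2}+o(1)\|\nabla\varphi\| .$$
Together with (a), this shows that for large $n$ the form $Q_{Z_n}$ is negative definite on a $J$-dimensional subspace of $Z_n$. We fix such an $n$, for which the angular momentum of the shell exceeds all those in $X_0$.

**Step 4: conclusion.** Add the $g_i$ and this shell to $\mathcal X_0$. The resulting space $\mathcal X'$ satisfies $P\mathcal X'=Z_n$. Each of our $J$ negative directions is of the form $Pf$ with $f\in\mathcal X'$.

We approximate each $(1-P)f$ in $H^1$ by Gaussians centered at $0$, with $\ell\ge1$ and exponents larger than those of $X_0$. Adding these to $\mathcal X'$ does not change its image under $P$. The forms $q_\lambda^X$ are bounded on $H^1$ uniformly in $X$. So, by (4.7), we obtain a scalar Gaussian space $X=X_0\oplus X_1$ with $n_\lambda(X)\ge J$.

Finally, multiply all exponents of $X_1$ by $s\ge1$, and let $X(s)=X_0\oplus X_1(s)$. No two exponents with the same center and angular momentum ever coincide. So the dimension $N$ of $X(s)$ is constant, and the Galerkin eigenvalues are continuous in $s$.

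As $s\to\infty$, the parts of $X_1(s)$ on different centers concentrate and become orthogonal. Hence $\|\varphi\|_{H^{1/2}}/\|\varphi\|\to\infty$ uniformly on $X_1(s)$. By Lemma 4.2 (i) and (2.2), $q_\lambda^{X(s)}$ is positive on $X_1(s)$ for large $s$. Then $n_\lambda(X(s))\le\dim X_0<J$.

The $(N+J)$-th eigenvalue is thus below $\lambda$ at $s=1$ and at least $\lambda$ for large $s$. It equals $\lambda$ for some $s$. ∎
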